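\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\Ecal{\mathcal{E}}
\def\afr{\mathfrak{a}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Generalized affine Dynkin diagrams]{Generalized affine Dynkin diagrams: Zuber's question and Jordan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $N\geq3$ some generalized affine Dynkin diagrams of type $SU(N)$ are not McKay graphs of finite subgroups, even if projective representations are allowed. This answers a question of Zuber from 1997. We then prove that all such diagrams nevertheless satisfy a form of Jordan's theorem: their marks are bounded in terms of $N$, and each of them is related, with bounded index, to the McKay graph of a finite abelian group.
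\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finite subgroup $\Gamma\subset SU(N)$ with defining representation $V$ gives rise to a family of directed graphs on the set of its irreducible representations. Their adjacency matrices $G_1,\dots,G_N$ are defined by
\begin{equation}\label{eq:mckay}
\Lambda^kV\otimes x\;\cong\;\bigoplus_y G_k(y,x)\,y,
\end{equation}
and the family is called the \emph{McKay graph} of $\Gamma$. These matrices are normal and commute, and their joint eigenvalues are the traces of unitary matrices on exterior powers. The dimensions of the representations form a positive eigenvector of $G_1$ with eigenvalue $N$.

For $N=2$ these properties essentially characterize McKay graphs. The connected loopless graphs with a positive eigenvector of eigenvalue $2$ are the affine $ADE$ Dynkin diagrams~\cite{Sm,Vi}, and each of them comes from a subgroup of $SU(2)$~\cite{McK}. Loops, valued graphs and infinite graphs were treated by Happel--Preiser--Ringel~\cite{HPR}, and Etingof--Khovanov~\cite{EK} interpreted the resulting list as a classification of based modules over the representation ring of $SU(2)$. Commuting pairs of Dynkin diagrams were classified by Stembridge~\cite{St} in finite type and by Galashin--Pylyavskyy~\cite{GP} in affine type.

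Analogous graphs for $SU(N)$ appeared in the work of Di~Francesco--Zuber~\cite{DZ} on lattice models. Zuber~\cite{Zu} gave axioms for them, calling the analogs of affine diagrams graphs of \emph{class I} and the analogs of finite diagrams graphs of \emph{class II}. In~\cite[Section~1.3]{Zu} he noted the lack of general results about these graphs, judged a full classification to be presumably too difficult, and posed as Problem~2 the question
\begin{quote}
``Are all solutions of class I obtained from some finite subgroup of $SU(N)$?''
\end{quote}
He also observed that some class II graphs of~\cite{DZ} seem not to arise from subgroups by deleting vertices and edges. Related later work includes the computation of spectral measures of the known graphs~\cite{BB,EP}, the infinite graphs arising from simple $\mathfrak{sl}_3$-modules~\cite{MZ}, and lists of quivers with few vertices in the theory of Calabi--Yau algebras~\cite{GR,GLNW}.

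In Zuber's question one should allow projective representations. They produce class I graphs which are not ordinary McKay graphs (Example~\ref{ex:spin}); this is presumably known to experts, cf.~\cite{Os}. In Section~\ref{sect:counter} we show that the answer is negative for every $N\geq 3$ even in this wider sense. For $N=3$ our example has $12$ vertices.

Consequently, the theory of finite linear groups does not apply to class I graphs in general. The rest of the paper shows that its basic finiteness theorem survives. Jordan~\cite{Jo} proved that a finite subgroup of $U(N)$ has an abelian normal subgroup of index bounded in terms of $N$, so that the dimensions of its irreducible representations are bounded; see~\cite{Co} for sharp constants. In Sections~\ref{sect:structure}--\ref{sect:exponents} we prove a version of this for all class I graphs. To our knowledge, no bound on their Perron--Frobenius eigenvectors was known for any $N\geq3$. The main tool is the quantitative form, due to Green--Sanders~\cite{GS}, of Cohen's idempotent theorem~\cite{Coh}. We do not obtain a classification, and Section~\ref{sect:conj} describes what remains open.

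\section{Main results}\label{sect:main}

Fix $N\geq2$. Let $T\subset U(N)$ be the diagonal torus, with the symmetric group $W=S_N$ permuting its coordinates, and let $e_1,\dots,e_N$ be the elementary symmetric polynomials. Throughout, $I$ is a nonempty finite set.

\begin{definition}
A \emph{cyclotomic system of degree $N$} is a tuple $G=(G_1,\dots,G_N)$ of commuting normal $I\times I$ integer matrices such that all roots of
\begin{equation}\label{eq:det}
\det\left(z^N-G_1z^{N-1}+G_2z^{N-2}-\dots+(-1)^NG_N\right)
\end{equation}
lie on the unit circle. For $t\in T$ we put
\[E_t=\{\psi\in\C^I\mid G_k\psi=e_k(t)\psi\text{ for all }k\},\]
and we call $t$ an \emph{exponent} if $E_t\neq0$.
\end{definition}

The space $E_t$ depends only on the orbit $Wt$, and $\C^I$ is the orthogonal sum of these spaces. When we count exponents, each orbit is counted $\dim E_t$ times, so there are $|I|$ exponents.

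\begin{definition}
A cyclotomic system is an \emph{affine diagram} if $G_1$ is the adjacency matrix of a connected directed graph (loops and multiple edges allowed) and $G_1v=Nv$ for some vector $v>0$.
\end{definition}

By Lemma~\ref{lemma:PF}, we can normalize $v$ uniquely so that its entries are coprime integers. They are called the \emph{marks}. As in~\cite{GP}, we call $h=\sum_x v_x^2$ the \emph{McKay number}. For a McKay graph it is the order of the group.

\begin{definition}\label{dfn:classI}
An affine diagram is a \emph{class I graph} if
\begin{enumerate}
\item all $G_k$ have nonnegative entries and $G_N$ is the identity;
\item there is a map $\tau:I\to\Z/N$ such that $G_k(y,x)=0$ unless $\tau(y)=\tau(x)+k$;
\item there is an involution $x\mapsto\bar x$ of $I$ with $\tau(\bar x)=-\tau(x)$ and $G_k(\bar y,\bar x)=G_k(x,y)$.
\end{enumerate}
\end{definition}

This restates axioms 1)--6) of~\cite[Section~1.2]{Zu} for class I; see Remark~\ref{rmk:axioms}. The \emph{twisted McKay graphs} of a finite group $\Gamma\subset SU(N)$ are defined by~\eqref{eq:mckay}, with $x,y$ running over the irreducible projective representations with a fixed multiplier. They include the ordinary McKay graph. Our first result answers Zuber's question.

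\begin{theorem}\label{thm:counter}
For $N=3$ there is a class I graph, and for each $N\geq4$ there are infinitely many, whose set of exponents differs from that of every twisted McKay graph of every finite subgroup of $SU(N)$. For $N=3$ one can take $I=\Z/12$, with $G_2=G_1^T$ and the edges of $G_1$ given by
\[x\to x+4,\qquad x\to x+7,\qquad x\to x+10.\]
\end{theorem}

Our second result holds for all affine diagrams.

\begin{theorem}\label{thm:marks}
There is a constant $J=J(N)$ such that every mark of every affine diagram of degree $N$ is at most $J$.
\end{theorem}

For $N=2$ the largest mark is $6$, attained by $\hat E_8$. Our constant $J(N)$ is effective but very large.

To state the analog of the abelian subgroup, we need one more definition. We write $t\mapsto t^\l$, $\l\in\Z^N$, for the characters of $T$. For a finite subgroup $A\subset T$, let $A^\perp\subset\Z^N$ be its annihilator and $\hat A=\Z^N/A^\perp$ its character group. For $S\subset\{1,\dots,N\}$, let $\e_S\in\Z^N$ be the indicator vector of $S$.

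\begin{definition}
An \emph{induction map} from $A$ to a cyclotomic system $G$ is a map $b:\hat A\to\Z^I$ such that
\begin{equation}\label{eq:induction}
G_k\,b(\alpha)=\sum_{|S|=k}b(\alpha+\e_S)\qquad\text{for all $\alpha\in\hat A$ and all $k$}.
\end{equation}
It is \emph{$J$-bounded} if $\sum_y|b(\alpha)_y|\leq J$ for all $\alpha$ and $\sum_\alpha|b(\alpha)_y|\leq J$ for all $y$.
\end{definition}

Thus $b$ intertwines the McKay graph of $A$ with $G$. If $G$ is the McKay graph of a group $\Gamma\supset A$, then $b(\alpha)=\operatorname{Ind}_A^\Gamma\alpha$ is an example. In this case the sum of all $b(\alpha)$ is the regular representation, and each $b(\alpha)$ has dimension $[\Gamma:A]$.

\begin{theorem}\label{thm:abelian}
There is a constant $J=J(N)$ with the following property. For every affine diagram of degree $N$ there are a finite subgroup $A\subset T$, a $J$-bounded induction map $b$ from $A$, and a positive integer $c$, such that
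\[\sum_{\alpha\in\hat A}b(\alpha)=c\,v\qquad\text{and}\qquad \<v,b(\alpha)\>=\frac{c\,h}{|A|}\quad\text{for all }\alpha\in \hat A.\]
In particular, the ``index'' $h/|A|$ lies between $J^{-1}$ and $J^2$.
\end{theorem}

In a finite linear group, a bounded power of every element lies in the abelian subgroup. We prove this for all but a small proportion of the exponents.

\begin{theorem}\label{thm:exponents}
There are an integer $K\geq1$ and a number $0<\rho<1$, depending only on $N$, with the following property. Let $A$ be as in Theorem~\ref{thm:abelian} and let $r\geq0$. Then at most $\rho^r|I|$ exponents $t$ satisfy $t^{K^r}\notin WA$.
\end{theorem}

Our last theorem needs no positivity, so it also covers the graphs of class II.

\begin{theorem}\label{thm:eigenvectors}
There is a constant $J=J(N)$ such that, in any cyclotomic system of degree $N$, each space $E_t$ is spanned by vectors all of whose entries are sums of at most $J$ terms of the form $\pm t^\l$.
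\end{theorem}

\begin{corollary}\label{cor:compact}
Consider a compact Lie group with a faithful $N$-dimensional unitary representation $V$. Let $U\mapsto G_U$ be a unital homomorphism from its representation ring to $I\times I$ integer matrices. Assume that
\begin{enumerate}
\item $G_U\geq0$ and $G_{U^*}=G_U^T$ for each representation $U$;
\item the $G_U$ have no common nontrivial block decomposition;
\item $G_Uv=(\dim U)\,v$ for all $U$ and some vector $v>0$.
\end{enumerate}
Then $(G_{\Lambda^kV})_{k=1}^N$ is an affine diagram. In particular, $v$ is proportional to a vector of positive integers not exceeding $J(N)$.
\end{corollary}

For $SU(2)$ the bound can be read off from~\cite[Theorem~4.1]{EK}.

\section{Preliminaries}

\subsection{Cyclotomic systems}
The polynomial~\eqref{eq:det} is monic with integer coefficients. By Kronecker's theorem, every exponent has finite order. If $t$ has order $d$ and $a$ is coprime to $d$, a Galois automorphism carries $E_t$ to $E_{t^a}$.

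The matrix $G_N$ is normal with eigenvalues of modulus $1$, so $G_N^{-1}=G_N^T$ is an integer matrix. The ring of symmetric Laurent polynomials is $R=\Z[e_1,\dots,e_N,e_N^{-1}]$. Hence each $f\in R$ defines an \emph{integer} matrix $f(G)$, which acts on $E_t$ by the scalar $f(t)$.

\begin{lemma}\label{lemma:PF}
Let $G$ be a cyclotomic system such that $G_1$ is the adjacency matrix of a connected directed graph. Then $G$ is an affine diagram if and only if $1\in T$ is an exponent. In this case $E_1$ is a line spanned by a positive integer vector $v$, and $G_1^Tv=Nv$.
\end{lemma}
\begin{proof}
We have $e_1(t)=N$ only for $t=1$, so $E_1=\ker(G_1-N)$. This space is defined over $\mathbb Q$. The irreducible nonnegative matrix $G_1+G_1^T$ acts on $E_t$ by $2\operatorname{Re}e_1(t)\leq2N$, with equality only for $t=1$. The claims follow from the Perron--Frobenius theorem.
\end{proof}

\begin{remark}\label{rmk:axioms}
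Zuber requires $G_k^T=G_{N-k}$, that the joint eigenvalues be values of the fundamental characters at elements of finite order in $SU(N)$, and (for class I) that the identity occur with multiplicity one. When $G_N=1$, the first condition follows from $\overline{e_k(t)}=e_{N-k}(t)$, the second from Kronecker's theorem, and the third from Lemma~\ref{lemma:PF}. Conversely, his graphs of both classes are cyclotomic systems, and those of class I are affine diagrams by the same lemma.
\end{remark}

\begin{example}
The condition on~\eqref{eq:det} cannot be dropped from Theorem~\ref{thm:marks}. Let $X$ be the adjacency matrix of the complete binary tree of depth $d\geq1$, with diagonal entry $2$ at the root and $1$ at each leaf. Label the vertices at depth $j$ by $2^{d-j}$. This labeling is an eigenvector of $X$ with eigenvalue $3$, so $(X,X,1)$ satisfies all the other conditions for $N=3$.
\end{example}

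\subsection{Twisted McKay graphs}
Let $\Gamma\subset SU(N)$ be finite, and let $\tilde\Gamma$ be a central extension of $\Gamma$ by $U(1)$. The vertices of the associated twisted McKay graph are the irreducible unitary representations of $\tilde\Gamma$ on which $U(1)$ acts by its defining character.

For commuting $g,g'\in\Gamma$, let $\beta(g,g')\in U(1)$ be the commutator of their lifts. Then $\beta(g,\cdot)$ is a character of the centralizer $C_\Gamma(g)$, and $\beta(g^k,g')=\beta(g,g')^k$. We call $g$ \emph{regular} if this character is trivial. The following fact is classical.

\begin{lemma}\label{lemma:regular}
The exponents of a twisted McKay graph are the tuples of eigenvalues of the regular elements of $\Gamma$.
\end{lemma}
\begin{proof}
The characters of the vertices form a basis of the space of class functions $f$ on $\tilde\Gamma$ with $f(u\tilde g)=uf(\tilde g)$ for $u\in U(1)$. Such functions vanish above nonregular elements. The space has a second basis, consisting of one function supported above each regular class. The matrix $G_k$ acts as multiplication by the character of $\Lambda^kV$, which is diagonal in the second basis.
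\end{proof}

\begin{example}\label{ex:spin}
The icosahedral group $A_5\subset SO(3)$ has projective representations of dimensions $2,2,4,6$. Multiplying it by the center of $SU(3)$, we get a class I graph with marks $1,1,2,3$, each repeated three times. It is not an ordinary McKay graph, since $h=45$ is not divisible by the mark $2$.
\end{example}

\subsection{The idempotent theorem}
If $f=\sum_\chi \hat f(\chi)\chi$ is a function on a finite abelian group, put $\|f\|_A=\sum_\chi|\hat f(\chi)|$.

\begin{theorem}[{\cite[Theorem~1.3]{GS}}]\label{thm:GS}
There is an absolute constant $C$ such that every integer-valued function $f$ on a finite abelian group with $\|f\|_A\leq M$ is a sum of at most $\exp\exp(CM^4)$ functions, each of which is plus or minus the indicator function of a coset of a subgroup.
\end{theorem}

\section{Diagrams that do not come from groups}\label{sect:counter}

\subsection{An obstruction}
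The exponents of an ordinary McKay graph are closed under taking powers. This fails for twisted McKay graphs, but a weaker property holds.

\begin{definition}
An element of $T$ is \emph{subregular} if its second and third coordinates are equal and no other two coordinates are equal.
\end{definition}

\begin{proposition}\label{prop:obstruction}
Let $g\in T$ be an exponent of a twisted McKay graph. If $g^2$, $g^4$ and $g^6$ are all subregular, then at least one of them is an exponent.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:regular}, after conjugating $\Gamma$ we may assume that $g$ is a regular element of $\Gamma$. The elements $g^2,g^4,g^6$ have the same centralizer
\[\Gamma_0=\Gamma\cap\left(U(1)\times U(2)\times U(1)^{N-3}\right).\]
Let $\phi=\beta(g^2,\cdot)$, a character of $\Gamma_0$. Then $\phi^j=\beta(g^{2j},\cdot)$. If none of the three powers is an exponent, then none is regular, so $\phi$ has order at least $4$.

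Let $\bar\Gamma_0$ be the image of $\Gamma_0$ in $PU(2)\cong SO(3)$. An element $g'$ of the kernel is diagonal. Hence it commutes with $g$, and $\phi(g')=\beta(g,g')^2=1$. So $\phi$ is a character of $\bar\Gamma_0$.

The noncyclic finite subgroups of $SO(3)$ are the dihedral groups, $A_4$, $S_4$ and $A_5$, and their linear characters have order at most $3$. Therefore $\bar\Gamma_0$ is cyclic. The kernel of $\Gamma_0\to\bar\Gamma_0$ is central, so $\Gamma_0$ is abelian. It contains $g$, and thus $\phi=\beta(g,\cdot)^2$ is trivial. This is a contradiction.
\end{proof}

\subsection{The construction}
Let $C_r$ be the permutation matrix of $x\mapsto x+1$ on $\Z/r$, and put
\[X=1+C_4^2+C_4^3.\]
The eigenvalues of $X$ are $3,1,i,-i$. For $|u|=1$ we have
\[z^3-uz^2+\bar uz-1=(z-u)(z^2+\bar u).\]
So $(X,X^T,1)$ is a cyclotomic system of degree $3$. With $\zeta=e^{\pi i/4}$, its exponents are
\begin{equation}\label{eq:four}
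(1,1,1),\qquad(1,i,-i),\qquad(i,\zeta,-\zeta),\qquad(-i,\bar\zeta,-\bar\zeta).
\end{equation}
Small matrices of this kind are enumerated in~\cite{GR,GLNW} for a different purpose, and we make no claim that the matrix $X$ itself is new.

If $N=3$, put $m=1$. If $N\geq4$, fix distinct integers $a_4,\dots,a_N$, all different from $1$, with sum $-3$. Let $m>6$ be any prime that divides none of the numbers $N$, $a_j-1$ and $a_j-a_l$ for $j\neq l$.

Let $I=\Z/4\times\Z/m\times\Z/N$, and let $X$, $Y=C_m$ and $Z=C_N$ act on the three factors. Define $G_1,\dots,G_N$ by
\begin{equation}\label{eq:construction}
1+\sum_{k=1}^NG_kz^k=\Big(1+X(YZz)+X^T(YZz)^2+(YZz)^3\Big)\prod_{j=4}^N\big(1+Y^{a_j}Zz\big).
\end{equation}
For $N=3$, the isomorphism $\Z/4\times\Z/3\cong\Z/12$ identifies $G_1=XZ$ with the graph in Theorem~\ref{thm:counter}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The matrices $G_k$ are nonnegative integer combinations of translations of the abelian group $I$. So they are normal and commute, and $G_N=1$. Conditions (2) and (3) of Definition~\ref{dfn:classI} hold with $\tau$ the last coordinate and $\bar x=-x$. By~\eqref{eq:construction}, the exponents are
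\begin{equation}\label{eq:list}
u\cdot(st_1,st_2,st_3,s^{a_4},\dots,s^{a_N}),\qquad u^N=s^m=1,
\end{equation}
where $(t_1,t_2,t_3)$ runs over~\eqref{eq:four}. Since $m$ is coprime to $N$, the identity occurs exactly once. All row sums of $G_1$ equal $N$, so the indicator vector of each connected component lies in $E_1$. Hence the graph is connected, and $G$ is a class I graph with all marks equal to $1$.

Let $\xi$ be a primitive $m$-th root of unity, and consider the exponent
\[g=(\xi i,\ \xi\zeta,\ -\xi\zeta,\ \xi^{a_4},\dots,\xi^{a_N}).\]
Let $k\in\{2,4,6\}$. The second and third coordinates of $g^k$ agree. They differ from the first because $\zeta^k\neq1$. There are no other coincidences, by the choice of $m$. So $g^k$ is subregular.

We claim that $g^k$ is not a permutation of any element of~\eqref{eq:list}. Suppose first that $N=3$ or $s\neq1$. Then coincidences in~\eqref{eq:list} occur only among the first three coordinates. These are either all equal or all distinct, so there is never exactly one equal pair. Suppose now that $N\geq4$ and $s=1$. Then the order of~\eqref{eq:list} divides $8N$, whereas the order of $g^k$ is divisible by $m$. This proves the claim.

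By Proposition~\ref{prop:obstruction}, no twisted McKay graph has the exponents~\eqref{eq:list}. For $N\geq4$ there are infinitely many choices of $m$, and they give graphs of different sizes.
\end{proof}

\section{The general structure of cyclotomic systems}\label{sect:structure}

In this section $G$ is an arbitrary cyclotomic system of degree $N$. We put $\omega=N!$ and write $\delta_x$ for the standard basis vectors. For $\l\in\Z^N$, let $M_\l$ be the integer matrix associated with the symmetric Laurent polynomial $\sum_{\sigma\in W}(\sigma t)^\l$. The following statement is the core of the paper.

\begin{proposition}\label{prop:decomposition}
There is a constant $J=J(N)$ with the following property. For each $x\in I$ there are finite subgroups $H_1,\dots,H_l\subset T$ and $J$-bounded induction maps $b_j:\hat H_j\to\Z^I$ such that
\begin{equation}\label{eq:decomposition}
M_\l\delta_x=\sum_{j=1}^lb_j(\l)\qquad\text{for all }\l\in\Z^N.
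\end{equation}
\end{proposition}

We will cover the spectrum by a few subgroups, split $M_\l\delta_x$ accordingly, and round the pieces to integer vectors. Rounding of almost integral pieces is also the method of~\cite{GS}, where it is applied to scalar functions.

\subsection{Spectral measures}
Let $F\subset T$ be a finite $W$-stable subgroup containing all exponents. For $t\in F$, let $Q_t$ be the orthogonal projection onto $E_t$ multiplied by the order of the stabilizer of $t$ in $W$. For any function $a:F\to\C$,
\begin{equation}\label{eq:calculus}
\sum_{s\in F}a(s)Q_s\quad\text{acts on $E_t$ by the scalar}\quad\sum_{\sigma\in W}a(\sigma t).
\end{equation}
In particular, $M_\l=\sum_{t\in F}t^\l Q_t$, and $\sum_{t\in F}Q_t$ is $\omega$ times the identity.

For $y\in I$, put $\mu_y(t)=Q_t(y,y)$. This is a nonnegative measure on $F$ of total mass $\omega$. As $Q_t$ is positive semidefinite, we have
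\begin{equation}\label{eq:CS}
|Q_t(y,x)|^2\leq\mu_x(t)\mu_y(t).
\end{equation}

From now on we fix $x$ and write $\mu=\mu_x$. Let $L$ be the integer part of $\exp\exp(C\omega^4)$, with $C$ as in Theorem~\ref{thm:GS}.

\begin{lemma}\label{lemma:domination}
There are subgroups $H_1,\dots,H_l\subset F$, with $l\leq L$, such that $\mu\leq\sum_i\mathbf 1_{H_i}/|H_i|$.
\end{lemma}
\begin{proof}
The function $f(\l)=M_\l(x,x)=\sum_t\mu(t)t^\l$ on $\hat F$ is integer-valued, and $\|f\|_A=\omega$. By Theorem~\ref{thm:GS}, it is a signed sum of at most $L$ indicator functions of cosets $\l_i+H_i^\perp$, where $H_i\subset F$ are subgroups. Such an indicator function equals $|H_i|^{-1}\sum_{t\in H_i}t^{\l-\l_i}$. Comparing Fourier coefficients gives
\[\mu(t)=\sum_i\pm t^{-\l_i}\,\mathbf 1_{H_i}(t)/|H_i|.\qedhere\]
\end{proof}

For the $ADE$ diagrams and many $SU(3)$ graphs, explicit formulas of this shape appear in~\cite{BB,EP}.

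\subsection{Separating the subgroups}
Put
\[\epsilon=4^{-N-1},\qquad\eta=2^{-L}\epsilon,\qquad\Phi(D)=\omega L^3D/\eta^2 .\]

\begin{lemma}\label{lemma:separation}
There is a constant $D_0=D_0(N)$ with the following property. There are a number $1\leq D\leq D_0$ and subgroups $H_1,\dots,H_l\subset F$, with $l\leq L$, such that
\begin{enumerate}
\item $\mu\leq D\sum_i\mathbf 1_{H_i}/|H_i|$;
\item for all $i,j$, either $H_i\subset H_j$ or $[H_i:H_i\cap H_j]\geq\Phi(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $D=1$ and the subgroups of Lemma~\ref{lemma:domination}, which we call \emph{initial}. If (2) fails for a pair $(i,j)$, replace $H_j$ by $H_iH_j$ and $D$ by $D\Phi(D)$. Since $[H_iH_j:H_j]=[H_i:H_i\cap H_j]<\Phi(D)$, property (1) is preserved.

Every subgroup in the list is always generated by the initial subgroups it contains. So each step increases the number of initial subgroups contained in $H_j$. The process therefore stops after at most $L^2$ steps, and the final $D$ is bounded in terms of $N$.
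\end{proof}

Order these subgroups so that $|H_1|\leq\dots\leq|H_l|$, and define
\[X_j=H_j\setminus(H_1\cup\dots\cup H_{j-1}),\qquad g_j(\l)=\sum_{t\in X_j}t^\l\,Q_t\delta_x\in\C^I.\]
The vector $g_j(\l)$ depends only on the image of $\l$ in $\hat H_j$. Since $Q_t\delta_x\in E_t$, the map $g_j$ satisfies~\eqref{eq:induction}. The sets $X_j$ are disjoint and cover the support of $\mu$, so~\eqref{eq:CS} gives
\begin{equation}\label{eq:sum_g}
M_\l\delta_x=\sum_jg_j(\l).
\end{equation}
An element of $X_j$ lies only in subgroups $H_i$ with $i\geq j$. Hence
\begin{equation}\label{eq:flat}
\mu(t)\leq LD/|H_j|\qquad\text{for }t\in X_j.
\end{equation}

\subsection{Rounding}
Let $d_j$ be the largest distance from an entry $g_j(\l)_y$ to $\Z$, over all $\l\in\Z^N$ and $y\in I$.

\begin{lemma}\label{lemma:almost}
We have $d_1+\dots+d_l<\epsilon$.
\end{lemma}
\begin{proof}
Fix $j$, $y$ and $\l$. Let $\gamma$ be a uniformly random character of $F/H_j$, viewed as an element of $\hat F$.

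Consider an index $i$ with $H_i\not\subset H_j$. A coset $P$ of $H_j$ meets $X_i$ in at most $|H_i\cap H_j|$ points. By~\eqref{eq:flat} and Lemma~\ref{lemma:separation}(2), we get $\mu(X_i\cap P)\leq LD/\Phi(D)$. Parseval's identity on $F/H_j$, together with~\eqref{eq:CS} and the Cauchy--Schwarz inequality, now gives
\begin{align*}
\mathbb E_\gamma\,|g_i(\l+\gamma)_y|^2&=\sum_{P\in F/H_j}\Big|\sum_{t\in X_i\cap P}t^\l Q_t(y,x)\Big|^2\\
&\leq\sum_{P\in F/H_j}\mu(X_i\cap P)\,\mu_y(P)\leq\frac{\omega LD}{\Phi(D)}=\frac{\eta^2}{L^2}.
\end{align*}
There are at most $L$ such indices. By the triangle inequality in $L^2$, for some $\gamma$ we have
\[\Big|\sum_{i:\,H_i\not\subset H_j}g_i(\l+\gamma)_y\Big|\leq\eta.\]

If $H_i\subset H_j$, then $g_i(\l+\gamma)=g_i(\l)$. If in addition $i>j$, then $X_i$ is empty and $g_i=0$. Since $M_{\l+\gamma}(y,x)$ is an integer, \eqref{eq:sum_g} shows that
\[g_j(\l)_y+\sum_{i<j,\ H_i\subset H_j}g_i(\l)_y\]
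is within $\eta$ of an integer. Thus $d_j\leq\eta+d_1+\dots+d_{j-1}$. By induction $d_j\leq2^{j-1}\eta$, and the sum of the $d_j$ is less than $2^L\eta=\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Let $b_j(\l)\in\Z^I$ be obtained by rounding each entry of $g_j(\l)$ to the nearest integer. It depends only on the image of $\l$ in $\hat H_j$. By~\eqref{eq:sum_g} and Lemma~\ref{lemma:almost}, the two sides of~\eqref{eq:decomposition} are integer vectors whose entries differ by less than $1$. So they are equal.

The operator norm of $G_k$ is at most $\binom Nk\leq 2^N$. Its entries are integers, so the absolute values in any row sum to at most $4^N$. Since $g_j$ satisfies~\eqref{eq:induction}, the two sides of~\eqref{eq:induction} for $b_j$ differ in each entry by at most $(4^N+2^N)\epsilon<1$. Hence $b_j$ is an induction map.

It remains to bound $b_j$. We have $|b_j(\l)_y|\leq2|g_j(\l)_y|$, because a nonzero integer has absolute value at least $1$ and $\epsilon<1/2$. As $b_j(\l)_y$ is an integer, it follows that
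\[|b_j(\l)_y|\leq|b_j(\l)_y|^2\leq4|g_j(\l)_y|^2.\]
By~\eqref{eq:calculus}, we have $\sum_y|g_j(\l)_y|^2\leq\omega^2$. By Parseval's identity on $H_j$, \eqref{eq:CS} and~\eqref{eq:flat},
\[\sum_{\alpha\in\hat H_j}|g_j(\alpha)_y|^2=|H_j|\sum_{t\in X_j}|Q_t(y,x)|^2\leq LD\sum_{t\in X_j}\mu_y(t)\leq\omega LD.\]
So we may take $J=4\omega\max(\omega,LD_0)$.
\end{proof}

\section{Proof of the bounds}\label{sect:bounds}

Let $b$ be an induction map from a subgroup $H$. For $t\in H$, define
\[\psi_t(b)=\sum_{\alpha\in\hat H}t^{-\alpha}\,b(\alpha).\]
Equation~\eqref{eq:induction} gives $G_k\psi_t(b)=e_k(t)\psi_t(b)$, that is, $\psi_t(b)\in E_t$. By Fourier inversion,
\begin{equation}\label{eq:inversion}
b(\alpha)=\frac1{|H|}\sum_{t\in H}t^\alpha\,\psi_t(b).
\end{equation}
Substituting this into~\eqref{eq:decomposition} and comparing the coefficients of $t^\l$, we obtain
\begin{equation}\label{eq:projection}
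Q_t\delta_x=\sum_{j:\,t\in H_j}\frac{\psi_t(b_j)}{|H_j|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eigenvectors}]
The vectors $Q_t\delta_x$, $x\in I$, span $E_t$. By~\eqref{eq:projection}, so do the vectors $\psi_t(b)$, where $b$ runs over the $J$-bounded induction maps from subgroups containing $t$. Each entry of such a vector is a sum of at most $J$ terms $\pm t^\l$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:marks} and~\ref{thm:abelian}]
Choose any vertex $x$. By Lemma~\ref{lemma:PF}, we have $Q_1\delta_x=(\omega v_x/h)\,v\neq0$. So by~\eqref{eq:projection}, $\psi_1(b_j)\neq0$ for some $j$. This is an integer vector in $E_1=\C v$, and the marks are coprime. Thus, with $A=H_j$ and $b=\pm b_j$,
\[\sum_{\alpha\in\hat A}b(\alpha)=c\,v\]
for a positive integer $c$. Since $b$ is $J$-bounded, $c\,v_y\leq J$ for every $y$. This proves Theorem~\ref{thm:marks}, and also shows that $c\leq J$.

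Put $s(\alpha)=\<v,b(\alpha)\>$. From $G_1^Tv=Nv$ and~\eqref{eq:induction}, we get
\[N s(\alpha)=\sum_{i=1}^Ns(\alpha+\e_{\{i\}}).\]
The elements $\e_{\{i\}}$ generate the finite group $\hat A$. By the maximum principle, $s$ is constant.

We now count $\sum_{\alpha,y}v_y\,b(\alpha)_y$ in two ways, as is done for pairs of affine $ADE$ diagrams in~\cite[Section~4.2]{GP}. This gives $|A|\,s=c\,h$. So $s$ is a positive integer, and $s\leq J^2$ because the marks are at most $J$ and $b$ is $J$-bounded. Hence $h/|A|=s/c$ lies between $J^{-1}$ and $J^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The matrices $G_U$ commute and are closed under transposition, so they are normal. Each $G_U$ is nonnegative and has the positive eigenvector $v$, so its spectral radius is $\dim U$.

Consider a joint eigenvector of all the $G_U$. Write the eigenvalue of $G_{\Lambda^kV}$ on it as $e_k(t)$, with $t\in\C^N$. The eigenvalue of $G_{\operatorname{Sym}^kV}$ is then the coefficient of $z^k$ in $\prod_i(1-t_iz)^{-1}$. These coefficients grow at most polynomially, so $|t_i|\leq1$ for all $i$. The matrix $G_{\Lambda^NV}$ is orthogonal, so $|t_1\cdots t_N|=1$. Thus $t\in T$, and we have a cyclotomic system.

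Every irreducible representation occurs in some $V^{\otimes a}\otimes(V^*)^{\otimes a'}$. By nonnegativity, a block decomposition of $G_V$ would be one of all the $G_U$. So the graph of $G_V$ is connected.
\end{proof}

\section{Exponents}\label{sect:exponents}

In this section we prove Theorem~\ref{thm:exponents}. We estimate from both sides the discriminant of the lattice of integer vectors in the span of the eigenspaces that are far from $A$. The two estimates use standard devices, namely Hadamard's inequality and norms of cyclotomic integers.

\begin{lemma}\label{lemma:Hadamard}
Let $U\subset\R^I$ be a rational subspace of dimension $m$, with orthogonal projection $\Pi$. Put $\Lambda=U\cap\Z^I$ and $\Lambda'=\Pi\Z^I$. If all diagonal entries of $\Pi$ are at most $1-\kappa$, then $\log[\Lambda':\Lambda]\geq\kappa m$.
\end{lemma}
\begin{proof}
Every homomorphism $\Lambda\to\Z$ extends to $\Z^I$, so $\Lambda'$ is the dual lattice of $\Lambda$. Let $B$ be an $I\times m$ matrix whose columns form a basis of $\Lambda$. Then $[\Lambda':\Lambda]=\det(B^TB)$ and $\Pi=B(B^TB)^{-1}B^T$.

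Choose a set $S$ of $m$ rows with $\det B_S\neq0$. Since $\det B_S$ is an integer, Hadamard's inequality gives
\[\frac1{\det(B^TB)}\leq\frac{(\det B_S)^2}{\det(B^TB)}=\det\Pi_{S,S}\leq(1-\kappa)^m\leq e^{-\kappa m}.\qedhere\]
\end{proof}

Fix an affine diagram, let $A,b,J$ be as in Theorem~\ref{thm:abelian}, and put $\kappa=J^{-2}$. For $q\geq1$, let $\Ecal_q$ be the multiset of exponents $t$ with $t^q\notin WA$. Let $\afr_q\subset R$ be the ideal of polynomials that vanish at every $t\in T$ with $t^q\in WA$. For $t\in\Ecal_q$ of order $d$, define
\[\nu_q(t)=\inf_{f\in\afr_q,\ f(t)\neq0}\ \frac1{\varphi(d)}\sum_{a\in(\Z/d)^\times}\log|f(t^a)|,\]
where $\varphi$ is Euler's function. Such polynomials $f$ exist by the proof of Lemma~\ref{lemma:norms} below. The infimum is attained, since the sum is the logarithm of a positive integer.

\begin{lemma}\label{lemma:inequality}
We have $\kappa\,|\Ecal_q|\leq\sum_{t\in\Ecal_q}\nu_q(t)$.
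\end{lemma}
\begin{proof}
The multiset $\Ecal_q$ is Galois-stable. So the sum of the corresponding eigenspaces is the complexification of a rational subspace $U$, of dimension $|\Ecal_q|$. Define $\Pi,\Lambda,\Lambda'$ as in Lemma~\ref{lemma:Hadamard}.

By~\eqref{eq:inversion}, each $b(\alpha)$ lies in the sum of the $E_t$ with $t\in A$, and so it is orthogonal to $U$. For any $y\in I$, some $b(\alpha)_y$ is nonzero, because these numbers add up to $c\,v_y$. Therefore
\[1-\Pi(y,y)=\|(1-\Pi)\delta_y\|^2\geq\frac{b(\alpha)_y^2}{\|b(\alpha)\|^2}\geq\kappa.\]
Lemma~\ref{lemma:Hadamard} gives $\log[\Lambda':\Lambda]\geq\kappa|\Ecal_q|$.

If $f\in\afr_q$, then $f(G)$ annihilates $U^\perp$. So $f(G)\Pi z=f(G)z\in\Lambda$ for $z\in\Z^I$. Thus $\Lambda'/\Lambda$ is an $R$-module annihilated by $\afr_q$.

Write $U=U_1\oplus\dots\oplus U_p$, where each $U_i$ corresponds to one Galois orbit of exponents, with representative $t^{(i)}$. Filter $\Lambda'$ by its intersections with $U_1\oplus\dots\oplus U_i$. The $i$-th quotient is an $R$-stable lattice $\Lambda_i$ of full rank in $U_i$.

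Let $f_i\in\afr_q$ attain $\nu_q(t^{(i)})$. The $i$-th quotient of the induced filtration of $\Lambda'/\Lambda$ is a quotient of $\Lambda_i/f_i(G)\Lambda_i$. This group has order
\[\big|\det f_i(G)|_{U_i}\big|=\exp\big(\nu_q(t^{(i)})\dim U_i\big).\]
The function $\nu_q$ is constant on Galois orbits. Hence $\log[\Lambda':\Lambda]\leq\sum_{t\in\Ecal_q}\nu_q(t)$.
\end{proof}

Choose an integer $s\geq1$ such that $\omega\log n/\varphi(n)\leq\kappa/2$ for all $n>s$. Put
\[K=(\omega s^2)!,\qquad C_1=\omega\log(4N).\]
Note that $\Ecal_{qK}\subset\Ecal_q$.

\begin{lemma}\label{lemma:norms}
We have $\nu_q(t)\leq C_1$ for all $t\in\Ecal_q$, and $\nu_q(t)\leq\kappa/2$ for all $t\in\Ecal_{qK}$.
\end{lemma}
\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ be a basis of $A^\perp$, and consider
\[f(t)=\prod_{\sigma\in W}\ \sum_{i=1}^N\left(2-(\sigma t)^{q\gamma_i}-(\sigma t)^{-q\gamma_i}\right).\]
This element of $R$ vanishes at $t\in T$ exactly when $t^q\in WA$, and $|f|\leq(4N)^\omega$ on $T$. This proves the first claim.

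Now let $t\in\Ecal_{qK}$, and let $o_\sigma$ be the order of $(\sigma t)^q$ in $T/A$. It does not divide $K$, so $o_\sigma>\omega s^2$. The character group of $T/A$ is $A^\perp$. Hence $\gamma\mapsto(\sigma t)^{q\gamma}$ maps $A^\perp$ onto the group of $o_\sigma$-th roots of unity.

At most $s^2$ roots of unity have order at most $s$. So for each $\sigma$, the set of $\gamma\in A^\perp$ for which $(\sigma t)^{q\gamma}$ has order at most $s$ has density less than $1/\omega$. We can therefore choose one $\gamma\in A^\perp$ such that $(\sigma t)^{q\gamma}$ has order greater than $s$ for every $\sigma\in W$.

The polynomial $u\mapsto\prod_\sigma\big(1-(\sigma u)^{q\gamma}\big)$ lies in $\afr_q$ and does not vanish at $t$. For $n>1$, the product of $1-\xi$ over the primitive $n$-th roots of unity $\xi$ is $1$ or a prime divisor of $n$. So the average of $\log|1-\xi|$ over these roots is at most $\log n/\varphi(n)$. The second claim now follows from the choice of $s$.
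\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
By Lemmas~\ref{lemma:inequality} and~\ref{lemma:norms},
\[\kappa|\Ecal_q|\leq C_1\big(|\Ecal_q|-|\Ecal_{qK}|\big)+\frac\kappa2|\Ecal_q|.\]
Thus $|\Ecal_{qK}|\leq\rho|\Ecal_q|$ with $\rho=1-\kappa/(2C_1)$. Starting from $|\Ecal_1|\leq|I|$, we obtain $|\Ecal_{K^r}|\leq\rho^r|I|$ for all $r\geq0$.
\end{proof}

\section{Conjectures}\label{sect:conj}

\subsection{A sharper Jordan theorem}
Our results are weaker than their counterparts for groups in two respects. The induction map may have negative entries, and Theorem~\ref{thm:exponents} allows a small proportion of exceptional exponents. We expect that both defects can be removed.

\begin{conjecture}
In Theorem~\ref{thm:abelian}, one can choose $A$ and $b$ so that all entries of $b$ are nonnegative and every exponent $t$ satisfies $t^K\in WA$, where $K$ depends only on $N$.
\end{conjecture}

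For ordinary McKay graphs this follows from Jordan's theorem.

\subsection{The case $N=3$}
Theorem~\ref{thm:counter} gives infinitely many counterexamples for each $N\geq4$, but only one for $N=3$.

\begin{question}
Are all but finitely many class I graphs of degree $3$ twisted McKay graphs? What is the largest mark of an affine diagram of degree $3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BB} T.~Banica and D.~Bisch, \emph{Spectral measures of small index principal graphs}, Comm. Math. Phys. 269 (2007), 259--281.

\bibitem{Coh} P.~J. Cohen, \emph{On a conjecture of Littlewood and idempotent measures}, Amer. J. Math. 82 (1960), 191--212.

\bibitem{Co} M.~J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory 10 (2007), 411--423.

\bibitem{DZ} P.~Di~Francesco and J.-B. Zuber, \emph{$SU(N)$ lattice integrable models associated with graphs}, Nuclear Phys. B 338 (1990), 602--646.

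\bibitem{EK} P.~Etingof and M.~Khovanov, \emph{Representations of tensor categories and Dynkin diagrams}, Int. Math. Res. Not. (1995), no.~5, 235--247.

\bibitem{EP} D.~E. Evans and M.~Pugh, \emph{Spectral measures and generating series for nimrep graphs in subfactor theory II: $SU(3)$}, arXiv:1002.2348.

\bibitem{GLNW} J.~Gaddis, T.~Lamkin, T.~Nguyen and C.~Wright, \emph{Four-vertex quivers supporting twisted graded Calabi--Yau algebras}, preprint (2023).

\bibitem{GR} J.~Gaddis and D.~Rogalski, \emph{Quivers supporting twisted Calabi--Yau algebras}, J. Pure Appl. Algebra 225 (2021).

\bibitem{GP} P.~Galashin and P.~Pylyavskyy, \emph{Quivers with additive labelings: classification and algebraic entropy}, arXiv:1704.05024.

\bibitem{GS} B.~Green and T.~Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. 168 (2008), 1025--1054; arXiv:math/0611286.

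\bibitem{HPR} D.~Happel, U.~Preiser and C.~M. Ringel, \emph{Binary polyhedral groups and Euclidean diagrams}, Manuscripta Math. 31 (1980), 317--329.

\bibitem{Jo} C.~Jordan, \emph{M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique}, J. Reine Angew. Math. 84 (1878), 89--215.

\bibitem{MZ} V.~Mazorchuk and X.~Zhu, \emph{Combinatorics of infinite rank module categories over finite dimensional $\mathfrak{sl}_3$-modules in Lie-algebraic context}, arXiv:2501.00291.

\bibitem{McK} J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. 37 (1980), 183--186.

\bibitem{Os} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003), 177--206.

\bibitem{Sm} J.~H. Smith, \emph{Some properties of the spectrum of a graph}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 403--406.

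\bibitem{St} J.~R. Stembridge, \emph{Admissible $W$-graphs and commuting Cartan matrices}, Adv. in Appl. Math. 44 (2010), 203--224.

\bibitem{Vi} E.~B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem{Zu} J.-B. Zuber, \emph{Generalized Dynkin diagrams and root systems and their folding}, in Topological Field Theory, Primitive Forms and Related Topics (Kyoto, 1996), Birkh\"auser, 1998; arXiv:hep-th/9707046.

\end{thebibliography}

\end{document}
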